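\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\tup}[2]{#1^{#2}_{\neq}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title{A Short Proof That Testing Implies\\ Distance Estimation with Polynomial Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tester separates the graphs that have a property from those that are far
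from it, whereas a distance estimator reports roughly how far a graph is.
Carenini and Seth recently proved that, in the dense graph model, any tester
can be turned into an estimator at a polynomial cost in queries. Their proof
combines a counting lemma, boosting, and a subsampling theorem for constraint
satisfaction problems of large arity.

We give a short, self-contained proof that needs none of these tools. The
estimator computes an optimal repair of one random sample. To analyze it, we
lift that repair to the whole graph by applying a single entropy inequality
three times.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{Testing dense graphs}

How much of a large graph must be read to learn whether it nearly has a given
property? In the \emph{dense graph model} of Goldreich, Goldwasser and
Ron~\cite{GGR}, an algorithm knows the number $n$ of vertices and pays one
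query for each pair whose adjacency it inspects. Only queries are counted.

We identify a graph on $V$ with its adjacency function
$G:\binom V2\to\{0,1\}$ and denote the set of all of them by $\cG_V$. The
distance $d(G,J)$ between $G,J\in\cG_V$ is the fraction of pairs on which they
differ, or $0$ if there are no pairs. For a \emph{graph property} $\cP$, that
is, an isomorphism-closed class of graphs, $\dist(G,\cP)$ is the minimum of
$d(G,J)$ over $J\in\cP\cap\cG_V$. It equals $1$ if there is no such $J$.

An \emph{$\varepsilon$-tester} for $\cP$ is a randomized algorithm that, with
probability at least $2/3$, accepts when $G\in\cP$ and rejects when
$\dist(G,\cP)\ge\varepsilon$. It may be adaptive, and its behavior may depend
on $n$. All query bounds below are required to hold for every $n$.

\subsection{Estimating the distance: earlier results}

An \emph{$\varepsilon$-estimator} for $\cP$ returns, with probability at least
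$2/3$, a number within $\varepsilon$ of $\dist(G,\cP)$. The general study of
such algorithms goes back to Parnas, Ron and Rubinfeld~\cite{PRR}.

Fischer and Newman~\cite{FN} showed that testers for a graph property always
yield estimators, with a tower-type increase in the number of queries. Better
bounds for particular classes of properties were found by Hoppen, Kohayakawa,
Lang, Lefmann and Stagni~\cite{HKLLS} and by Fiat and Ron~\cite{FR}.
Gishboliner, Kushnir and Shapira~\cite{GKS} reduced the loss to a double
exponential for all properties. Carenini and Seth~\cite{CS} then proved that a
polynomial loss is enough. Theirs is the only earlier proof of this that we
know of.

\subsection{The main result}

We give a new proof of their theorem, in the following explicit form.

\begin{theorem}[Testing implies estimation with polynomial loss]
\label{thm:main}
Suppose that, for every $\varepsilon\in(0,1)$, the graph property $\cP$ has an
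$\varepsilon$-tester making at most $q(\varepsilon)$ edge queries. Then, for
every $\varepsilon\in(0,1)$, it has an $\varepsilon$-estimator making
$O(s^{18}\varepsilon^{-16})$ edge queries, where
\[
  s=O\bigl(\max\{1,q(\varepsilon/2)\}\log(2/\varepsilon)\bigr)
\]
and the implied constants are absolute. In particular, the number of queries
is $\operatorname{poly}\bigl(\max\{1,q(c\varepsilon)\},1/\varepsilon\bigr)$
with $c=1/2$.
\end{theorem}

As in~\cite{CS}, the property is arbitrary and the tester may be adaptive and
have two-sided error. Beyond the basic rules of probability and entropy, the
proof uses only the inequalities of Pinsker and McDiarmid. It also gives a
smaller polynomial: tracking the parameters in~\cite{CS} leads to
$O(s^{96}\varepsilon^{-42})$ queries, with $s$ defined at proximity
$\varepsilon/100$. We have not tried to optimize our exponents.

\section{The main idea and comparison with previous approaches}
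\label{sec:overview}

\subsection{Previous approaches: compressing the repair}

The proofs in~\cite{FN,HKLLS,GKS} describe a candidate repair of $G$ by a
regular or weakly regular partition. Carenini and Seth~\cite{CS} use a more
economical description. They first replace the distance by a penalized
objective and extend it to weighted graphs. They build a family of test
functions from the discrete derivatives of the tester, and prove a counting
lemma for this family. Boosting then approximates any repair by a short sum of
tests, which they encode by vertex labels. The result is a dense constraint
satisfaction problem (CSP) of large arity. Its optimum is estimated by the
subsampling theorem of Bernasconi, Castiglioni, Celli, Farina and
Malavolta~\cite{BCCFM}, which has a substantial proof of its own.

We keep the penalized objective of~\cite{CS}. All the later steps, including
the subsampling theorem, are replaced by one lemma about random graphs, which
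mentions neither $G$ nor the tester.

\subsection{Our approach}

\paragraph{Solving the same problem on a sample.}
Let $\rej(J)$ be the probability that the tester rejects $J$ after seeing $s$
random vertices. The minimum $M(G)$ of $d(G,J)+\rej(J)$ over all graphs $J$ is
close to $\dist(G,\cP)$. Our estimator samples vertices
$\bx=(x_1,\dots,x_m)$ and returns the same minimum for the sampled graph. A
good repair of $G$ restricts to a good repair of the sample. The task is
therefore to go the other way: from an optimal repair $J$ of the random sample
we must produce an almost equally good repair $J^*$ of $G$.

\paragraph{Lifting a repair by imitation.}
The objective looks at only $s$ vertices at a time, so it suffices for $J^*$
to behave like $J$ on $s$ random vertices. One might join $u$ and $v$,
independently for all pairs, with the probability that $J$ joins them when
both are sampled. This fails. If $J$ is a complete bipartite graph whose sides
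are chosen by fair coins, that probability is always $1/2$, and the resulting
graph is full of triangles. In this example, however, every edge is determined
by the adjacencies of its endpoints to one fixed position of the sample.

In general we fix a set of positions, called \emph{anchors}, and label each
other position by its $J$-neighborhood among them. We show three things.
\begin{enumerate}
\item Given the labels and the data on the anchors, the edges among $s$
positions are almost independent.
\item Given a little more shared data, the labels of these positions are
almost independent.
\item The shared data are almost independent of which vertices occupy the $s$
positions.
\end{enumerate}
All three hold for the same reason: a variable with few bits cannot keep
losing entropy as further positions are revealed. Reading the list backwards
gives $J^*$. We draw the shared data, then a label for every vertex of $G$,
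and then the edges.

\paragraph{Where the ideas come from.}
The division into shared, vertex and edge randomness is that of the
Aldous--Hoover theorem~\cite{Aldous,Hoover}, and conditioning on extra
vertices is the standard way to prove it; see~\cite{Austin}. Austin and
Tao~\cite{AT} used exchangeability and such vertices to repair graphs, without
quantitative bounds. Dodos, Tyros and Valettas~\cite{DTV} proved a finite
representation theorem for a wider class of random arrays, with iterated
exponential bounds, and their Proposition~2.1 is analogous to our first step.
Anchors, and edges decoded from vertex labels, also appear in~\cite{CS}.

Conditioning until entropy stabilizes and then applying Pinsker's inequality
is known as \emph{pinning} or \emph{correlation
rounding}~\cite{Montanari,RT}. It has been used for finite de~Finetti
theorems~\cite{BH,BGK} and for dense CSPs~\cite{YZ,MR}, and our second step is
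an argument of this kind. What we add is the combination of these ideas in
Lemma~\ref{lem:lift}. It has polynomial bounds and keeps track of the
identities of the sampled vertices, so it preserves the edit cost as well as
the rejection probability.

\section{Preliminaries}
\label{sec:preliminaries}

Write $[k]=\{1,\dots,k\}$ and $\cG_k=\cG_{[k]}$, and let $\tup Vk$ be the set
of $k$-tuples of distinct elements of $V$. For $G\in\cG_V$ and any
$\bu\in V^k$, the graph $G[\bu]\in\cG_k$ joins $i$ and $j$ exactly when
$u_i\ne u_j$ and $G(u_iu_j)=1$. For a set $U\subseteq V$, we write $G[U]$ for
the restriction of $G$ to $U$. Given an indexed family $(x_i)$, we abbreviate
$(x_i)_{i\in U}$ to $x_U$. Logarithms and entropies are in base $2$.

We begin by reducing the tester to a rule on small induced graphs. This is the
easy part of the canonization theorem of Goldreich and Trevisan~\cite{GT}, and
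we include the argument.

\begin{proposition}\label{prop:normal}
Let $0<\tau<1/2$, and suppose that $\cP$ has a $\tau$-tester making at most
$q$ queries. There are an integer $s\ge2$ with
$s=O(\max\{1,q\}\log(1/\tau))$ and functions $f_n:\cG_s\to[0,1]$, for
$n\ge s$, such that every graph $J$ on an $n$-element set $V$ satisfies
\[
  \E_{\bv\in\tup Vs}\,f_n(J[\bv])\quad
  \begin{cases}
    \le\tau&\text{if }J\in\cP,\\
    \ge1-\tau&\text{if }\dist(J,\cP)\ge\tau.
  \end{cases}
\]
\end{proposition}

\begin{proof}
The majority of $O(\log(1/\tau))$ independent runs errs with probability at
most $\tau$. Its queries involve at most $s$ vertices, for some $s$ as in the
statement. Run it on a uniformly random relabeling of $J$, which affects
neither membership in $\cP$ nor distance to $\cP$. The relabeling can be
revealed as needed: draw $\bv\in\tup Vs$ uniformly, and let the $i$th distinct
vertex named by the tester be $v_i$. All answers are then read from $J[\bv]$.
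Let $f_n(F)$ be the probability of rejection when the answers are read
from~$F$.
\end{proof}

All random variables below take finitely many values. We write
$X\approx_\eta Y$ if the laws of $X$ and $Y$ have total variation distance at
most $\eta$. Such errors add along a chain of comparisons, and they do not
grow when the same randomized map is applied to both sides. We use the chain
rule for the entropy $H$, the fact that conditioning does not increase
entropy, and Pinsker's inequality in the weak form
$d_{\mathrm{TV}}(P,Q)^2\le D(P\,\|\,Q)$, where
$D(P\,\|\,Q)=\E_P\log(P/Q)$; see~\cite{CT}.

The following standard inequality says when several variables can be redrawn
independently, each from its own local information, without much effect on
their joint law. Here $X_{-i}=(X_j)_{j\ne i}$.

\begin{lemma}[Resampling]\label{lem:resample}
Let $Z$ and $X=(X_1,\dots,X_k)$ be random variables, and let $Z_1,\dots,Z_k$
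be functions of $Z$. Given $Z$, draw $X'_1,\dots,X'_k$ independently, with
$X'_i$ following the conditional law of $X_i$ given $Z_i$. If $\delta>0$ and
\[
  \sum_{i=1}^k\bigl(H(X_i\mid Z_i)-H(X_i\mid Z,X_{-i})\bigr)\le\delta^2,
\]
then $(Z,X)\approx_\delta(Z,X')$.
\end{lemma}

\begin{proof}
The relative entropy of the law of $(Z,X)$ with respect to that of $(Z,X')$ is
\[
  \E\log\frac{\Pr(X\mid Z)}{\prod_i\Pr(X_i\mid Z_i)}
  =\sum_iH(X_i\mid Z_i)-H(X\mid Z).
\]
This is at most $\delta^2$, since
$H(X\mid Z)=\sum_iH(X_i\mid Z,X_1,\dots,X_{i-1})\ge\sum_iH(X_i\mid Z,X_{-i})$.
Apply Pinsker's inequality.
\end{proof}

The hypothesis of this lemma will always come from the pigeonhole principle.

\begin{fact}\label{fact:plateau}
Let $s,K,N$ be positive integers and let $h:\{0,\dots,sKN\}\to[0,K]$. Then
$h(t)-h(t+s)\le1/N$ for some $t\le sKN-s$.
\end{fact}

\begin{proof}
The $KN$ differences with $t=0,s,\dots,sKN-s$ have sum at most $K$.
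\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{The penalized distance}

Fix $\tau$ and $s$ as in Proposition~\ref{prop:normal}, a set $V$ of size
$n\ge s$, and $f=f_n$. For graphs $G,J$ on any common set $W$ of at least $s$
vertices, define
\[
  \rej(J)=\E_{\bv\in\tup Ws}f(J[\bv]),\qquad
  \cE(G,J)=d(G,J)+\rej(J),\qquad
  M(G)=\min_{J\in\cG_W}\cE(G,J).
\]
The same rule $f=f_n$ is used whatever the size of $W$. The first two entries
of a uniform tuple form a uniform pair, so
\begin{equation}\label{eq:local}
  \cE(G,J)=\E_{\bv\in\tup Ws}\,\ell\bigl(G[\bv],J[\bv]\bigr),
  \qquad \ell(F,F')=|F(12)-F'(12)|+f(F')\in[0,2].
\end{equation}

On $V$ itself, $M$ approximates the distance to $\cP$. Up to the choice of
constants, this observation is due to Carenini and Seth~\cite[Lemma~1]{CS}.

\begin{lemma}\label{lem:penalty}
Every $G\in\cG_V$ satisfies $|M(G)-\dist(G,\cP)|\le\tau$.
\end{lemma}

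\begin{proof}
Taking $J$ to be a nearest member of $\cP$ gives $M(G)\le\dist(G,\cP)+\tau$.
If $\cP$ has no member on $V$, then $J=G$ gives $M(G)\le1=\dist(G,\cP)$.

Conversely, let $J\in\cG_V$. If $\dist(J,\cP)\ge\tau$, then
$\rej(J)\ge1-\tau\ge\dist(G,\cP)-\tau$. Otherwise the triangle inequality
gives $d(G,J)\ge\dist(G,\cP)-\tau$.
\end{proof}

\subsection{The lifting lemma}

Fix $0<\delta<1$, and put
\begin{equation}\label{eq:m}
  T=\lceil\delta^{-2}\rceil,\qquad m=3s^9T^4,\qquad S=[s].
\end{equation}
Let $\bx=(x_1,\dots,x_m)$ consist of independent uniform elements of $V$. We
call the elements of $[m]$ \emph{positions}. Let $J$ be a random graph on
$[m]$, which may depend on $\bx$. The pair $(\bx,J)$ is \emph{exchangeable} if
its law is unchanged when any permutation of the positions is applied to both
$\bx$ and $J$.

The next lemma is the core of the proof. It says that, on $s$ positions, an
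exchangeable $J$ looks like a sample from a graph on all of $V$ that was
chosen before the sample was drawn.

\begin{lemma}[Lifting]\label{lem:lift}
If $(\bx,J)$ is exchangeable, then there is a random graph $J^*$ on $V$ such
that, for $\bv$ uniform in $\tup Vs$ and independent of $J^*$,
\[
  \bigl(x_S,J[S]\bigr)\approx_\eta\bigl(\bv,J^*[\bv]\bigr),
  \qquad \eta=3\delta+\tbinom s2/n.
\]
\end{lemma}

\begin{proof}
We choose disjoint sets $A,B,C\subseteq[m]\setminus S$ in three steps. Each
step defines a conditional entropy $h_r(t)$, in which the conditioning
includes data from a set $U$ of $t$ positions. Apply exchangeability to the
permutations that fix every position in those of $A,B$ already chosen. This
shows that $h_r(t)$ depends only on $t$, and not on $U$ or on the positions
$i,j$ in its definition. Enlarging $U$ adds conditioning, so $h_r$ is
non-increasing. There are enough positions for every choice below, since
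$s+s^3T+s^5T^2+2s^9T^4\le m$.

\paragraph{Step 1: the edges.}
For distinct positions $i,j\notin U$, let $h_1(t)\in[0,1]$ be the entropy of
$J(ij)$ given $x_{U\cup\{i,j\}}$ and the values of $J$ on all other pairs
inside $U\cup\{i,j\}$. By Fact~\ref{fact:plateau} with $K=1$ and $N=s^2T$, we
can choose $A$ with
\[
  |A|\le s^3T,\qquad h_1(|A|)-h_1(|A|+s)\le\frac1{s^2T}.
\]
These are the anchors. Put $\alpha=(x_A,J[A])$. For $i\notin A$, define the
\emph{label} $z_i=(J(ia))_{a\in A}$ and put $y_i=(x_i,z_i)$.

Apply Lemma~\ref{lem:resample} to the variables $J(ij)$, $ij\in\binom S2$,
with $Z=(\alpha,y_S)$ and $Z_{ij}=(\alpha,y_i,y_j)$. Each of the $\binom s2$
terms in its hypothesis equals $h_1(|A|)-h_1(|A|+s-2)\le\delta^2/s^2$. Hence
\begin{equation}\label{eq:edges}
  (\alpha,y_S,J[S])\approx_\delta(\alpha,y_S,J'),
\end{equation}
where $J'$ joins the pairs $ij\in\binom S2$ independently, with probabilities
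$p_\alpha(y_i,y_j)$ given by
\[
  p_\alpha(y,y')=\Pr\bigl[J(ij)=1\bigm|\alpha,\ y_i=y,\ y_j=y'\bigr].
\]
We set this to $0$ when the conditioning event has probability zero. By
exchangeability, $p_\alpha$ is symmetric and is the same for all distinct
$i,j\in S$.

\paragraph{Step 2: the labels.}
For $U$ disjoint from $A$ and $i\notin A\cup U$, let
$h_2(t)=H(z_i\mid\alpha,y_U,x_i)$. A label has at most $s^3T$ bits. By
Fact~\ref{fact:plateau} with $K=s^3T$ and $N=sT$, we can choose $B$ with
\[
  |B|\le s^5T^2,\qquad h_2(|B|)-h_2(|B|+s)\le\frac1{sT}.
\]
Call $\theta=(\alpha,y_B)$ the \emph{shared data}.

Apply Lemma~\ref{lem:resample} to the variables $z_i$, $i\in S$, with
$Z=(\theta,x_S)$ and $Z_i=(\theta,x_i)$. Each of the $s$ terms equals
$h_2(|B|)-h_2(|B|+s-1)\le\delta^2/s$. Hence
\begin{equation}\label{eq:labels}
  (\theta,x_S,z_S)\approx_\delta(\theta,x_S,z'_S),
\end{equation}
where the $z'_i$ are drawn independently from the laws $\lambda_\theta(x_i)$
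given by
\[
  \lambda_\theta(v)=\text{the law of $z_i$ given $\theta$ and $x_i=v$}.
\]
We use the all-zero label when the conditioning event has probability zero. By
exchangeability, $\lambda_\theta$ is the same for all $i\in S$.

\paragraph{Step 3: the shared data.}
The variable $\theta$ consists of $x_{A\cup B}$ and $\beta=(J[A],z_B)$. Since
$J$ may depend on the whole sample, $\beta$ may reveal something about $x_S$.
However, $\beta$ has only $\binom{|A|}2+|A||B|\le2s^8T^3$ bits. For $U$
disjoint from $A\cup B$, let $h_3(t)=H(\beta\mid x_{A\cup B\cup U})$. By
Fact~\ref{fact:plateau} with $K=2s^8T^3$ and $N=T$, we can choose $C$ with
\[
  |C|\le2s^9T^4,\qquad h_3(|C|)-h_3(|C|+s)\le\frac1T\le\delta^2.
\]

Apply Lemma~\ref{lem:resample} to the single variable $\beta$, with
$Z_1=x_{A\cup B\cup C}$ and $Z=(Z_1,x_S)$. It gives
$(Z_1,x_S,\beta)\approx_\delta(Z_1,x_S,\beta')$. The pair $(Z_1,\beta')$ has
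the same law as $(Z_1,\beta)$. It is also independent of $x_S$, because $Z_1$
is independent of $x_S$ and $\beta'$ is drawn using $Z_1$ alone. Discarding
$x_C$, we obtain $(\theta,x_S)\approx_\delta(\theta,\bu)$, where $\bu$ is
uniform in $V^s$ and independent of $\theta$. The tuple $\bu$ has a repeated
entry with probability at most $\binom s2/n$. Thus, for $\bv$ uniform in
$\tup Vs$ and independent of $\theta$,
\begin{equation}\label{eq:shared}
  (\theta,x_S)\approx_{\delta+\binom s2/n}(\theta,\bv).
\end{equation}

\paragraph{The lifted graph.}
Draw $\theta$, which includes $\alpha$, from its law. Next, give the vertices
$v\in V$ independent labels $\zeta_v\sim\lambda_\theta(v)$. Finally, form
$J^*$ by joining the pairs $uv\in\binom V2$ independently, with probabilities
$p_\alpha\bigl((u,\zeta_u),(v,\zeta_v)\bigr)$.

To analyze $J^*$, let $\Phi(\theta,\bu)$ be the same procedure carried out on
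the positions of a tuple $\bu\in V^s$. It draws independent labels
$z'_i\sim\lambda_\theta(u_i)$, joins the pairs $ij\in\binom S2$ independently
with probabilities $p_\alpha\bigl((u_i,z'_i),(u_j,z'_j)\bigr)$, and outputs
$\bu$ together with the resulting graph. The entries of $\bv$ are distinct, so
$\Phi(\theta,\bv)$ has exactly the law of $(\bv,J^*[\bv])$.

By~\eqref{eq:shared}, replacing the input $(\theta,\bv)$ by $(\theta,x_S)$
changes the law of the output by at most $\delta+\binom s2/n$.
By~\eqref{eq:labels}, then replacing the drawn labels $z'_S$ by the true
labels $z_S$ changes it by at most $\delta$. The output is now $(x_S,J')$,
which is within $\delta$ of $(x_S,J[S])$ by~\eqref{eq:edges}.
\end{proof}

\subsection{Estimating the distance from one sample}

We can now compare the optimum on the sample with the optimum on $V$.
Restriction gives one inequality, and lifting gives the other.

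\begin{proposition}\label{prop:sample}
Every $G\in\cG_V$ satisfies
$\bigl|\E\,M(G[\bx])-M(G)\bigr|\le6\delta+s^2/n$.
\end{proposition}

\begin{proof}
If $(\bx,J)$ is exchangeable, then all tuples of $s$ distinct positions have
the same expected loss in~\eqref{eq:local}. Therefore
\begin{equation}\label{eq:exchange}
  \E\,\cE(G[\bx],J)=\E\,\ell\bigl(G[x_S],J[S]\bigr).
\end{equation}

For the upper bound, let $J_0\in\cG_V$ attain $M(G)$ and take $J=J_0[\bx]$.
This pair $(\bx,J)$ is exchangeable, and $x_S$ is within $\binom s2/n$ of a
uniform element of $\tup Vs$. Since $0\le\ell\le2$,
\[
  \E\,M(G[\bx])\le\E\,\ell\bigl(G[x_S],J_0[x_S]\bigr)
  \le\cE(G,J_0)+2\tbinom s2/n\le M(G)+s^2/n.
\]

For the lower bound, given $\bx$, choose $J$ uniformly among the graphs on
$[m]$ that attain $M(G[\bx])$. Relabeling both arguments of $\cE$ by the same
permutation does not change its value, so $(\bx,J)$ is again exchangeable.
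Take $J^*$ and $\eta$ from Lemma~\ref{lem:lift}. By~\eqref{eq:exchange}
and~\eqref{eq:local},
\begin{align*}
  \E\,M(G[\bx])=\E\,\ell\bigl(G[x_S],J[S]\bigr)
  &\ge\E\,\ell\bigl(G[\bv],J^*[\bv]\bigr)-2\eta\\
  &=\E\,\cE(G,J^*)-2\eta\ \ge\ M(G)-2\eta.
\end{align*}
Finally, $2\eta\le6\delta+s^2/n$.
\end{proof}

One sample is enough because $M(G[\bx])$ is concentrated. We use McDiarmid's
inequality~\cite{McDiarmid}: if $Y$ is a function of $m$ independent
variables, and changing any one of them changes $Y$ by at most $b$, then
$\Pr[|Y-\E Y|\ge r]\le2\exp\bigl(-2r^2/(mb^2)\bigr)$ for every $r>0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\varepsilon/2$ and $\delta=\varepsilon/20$. Take $s$ and the rules
$f_n$ from Proposition~\ref{prop:normal}, and define $m$ by~\eqref{eq:m}.

\paragraph{The algorithm.}
If $n\le m$, read all of $G$ and return $\dist(G,\cP)$. Otherwise, draw
$x_1,\dots,x_m$ independently and uniformly from $V$, and query all pairs of
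sampled vertices. Return $M(G[\bx])$, found by trying every graph on $[m]$
with the rule $f_n$.

\paragraph{Correctness.}
Only the case $n>m$ needs an argument. Since $m\ge s^2/\delta$,
Proposition~\ref{prop:sample} and Lemma~\ref{lem:penalty} give
\[
  \bigl|\E\,M(G[\bx])-\dist(G,\cP)\bigr|\le\tau+7\delta.
\]
Changing one $x_i$ alters at most a $2/m$ fraction of the pairs of $G[\bx]$.
For each fixed $J$, it therefore changes $\cE(G[\bx],J)$ by at most $2/m$, and
the same holds for the minimum over $J$. As $m\ge\delta^{-2}$, McDiarmid's
inequality yields
\[
  \Pr\bigl[|M(G[\bx])-\E\,M(G[\bx])|\ge3\delta\bigr]
  \le2e^{-9\delta^2m/2}\le2e^{-9/2}<\tfrac13.
\]
With probability at least $2/3$, the error is thus at most
$\tau+10\delta=\varepsilon$.

\paragraph{Query complexity.}
In both cases the algorithm makes at most $\binom m2$ queries. Since
$m=O(s^9\varepsilon^{-8})$, this is $O(s^{18}\varepsilon^{-16})$.
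\end{proof}

\end{document}
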